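\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\CK}{\operatorname{CK}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Ecalle's coarborification from one fixed-point equation\\[1ex]
\large La coarborification d'Ecalle \`a partir d'une \'equation de point fixe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fauvet and Menous showed that Ecalle's homogeneous coarborification is carried
by a subalgebra $\CK^+$ of the Connes--Kreimer algebra, and that characters of
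geometric growth on $\CK^+$ produce diffeomorphisms as regular as the data. We
give a short proof of both facts. By Taylor's formula, the generating series of
the coarborification solves a fixed-point equation. Multiplying this equation
out gives a sum over bracketed monomials, from which both facts are read off.
The same equation gives the Hopf morphism and arborification identities. In the
application to linearization, Brjuno's counting lemma reduces to the pigeonhole
principle.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Les th\'eor\`emes d'annulation et de convergence de Fauvet et Menous sur la
coarborification homog\`ene sont d\'eduits d'une seule \'equation de point fixe,
cons\'equence de la formule de Taylor. Dans l'application \`a la
lin\'earisation, le lemme de comptage de Brjuno se ram\`ene au principe des
tiroirs.
\end{abstract}

\noindent\emph{Keywords:} coarborification, rooted trees, Dyson--Schwinger
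equations, small denominators.

\tableofcontents

\section{Introduction}

The change of coordinates that linearizes a nonresonant vector field or
diffeomorphism of $(\C^\nu,0)$ is easy to compute recursively and hard to
estimate. Ecalle \cite{Ec} separates the arithmetic from the rest of the problem
by writing the corresponding substitution operator as a sum
$\sum_F\chi(F)D_F$ over decorated forests. The numbers $\chi(F)$ depend on the
spectrum alone. The differential operators $D_F$, which form the
\emph{homogeneous coarborification}, depend on the nonlinear part alone.

Fauvet and Menous \cite{FM} placed this construction in the Connes--Kreimer Hopf
algebra $\CK$. Their main result concerns a subalgebra $\CK^+$ and has two parts
(we use the numbering of the arXiv version).
\begin{itemize}
\item \emph{Vanishing} \cite[Theorem 8]{FM}: $D_F=0$ for every forest outside
$\CK^+$. Thus the expansion makes sense under the ordinary nonresonance
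condition.
\item \emph{Growth} \cite[Theorem 10]{FM}: if the data lie in a class $\G_B$,
for instance the analytic class or a Gevrey class, then every character of
geometric growth on $\CK^+$ defines a diffeomorphism in $\G_B$.
\end{itemize}

Their proof of vanishing first shows that $F\mapsto D_F$ is a Hopf morphism,
using a theorem of Grossman and Larson and the duality between the
Grossman--Larson and Connes--Kreimer algebras. It then applies a positivity
argument to products of the $D_F$. Their proof of growth inverts a majorant
character and invokes Menous's theorem \cite{Me} that $\G_B$ is a group. The
closest later work is that of Fauvet, Menous and Sauzin, in one variable
\cite{FMS1} and in several \cite{FMS}. The second paper dispenses with Hopf
algebras and obtains explicit radii of convergence for analytic data. It rests
on a study of the admissible cuts of the forests whose operator is not always
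zero, and on the resulting estimates of $\chi(F)$
\cite[Sections 5 and 6]{FMS}.

The proof below works with the single series $Y=x+\sum_T T\,D_Tx$, whose
coefficients are trees. It has three steps.
\begin{itemize}
\item Taylor's formula gives a fixed-point equation for $Y$. Multiplied out,
this writes $Y$ as a sum over bracketed monomials, with no derivatives and no
symmetry factors.
\item A connected part of a bracketed monomial is again a bracketed monomial, so
its exponents are nonnegative. This is the vanishing theorem.
\item The number of bracketed monomials grows geometrically with the degree.
This is the growth theorem.
\end{itemize}
No two operators $D_F$ are composed and nothing is inverted. The
Grossman--Larson algebra, the Hopf morphism property and the group property of
$\G_B$ are not used. The last two come out as by-products.

Section~\ref{s:setting} fixes the notation. Section~\ref{s:series} derives the
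equation for $Y$ (Lemma~\ref{l:Y}) and uses it to reprove the algebraic theorems
of \cite{FM} on arborification. Section~\ref{s:main} proves the main result,
Theorems~\ref{t:vanish} and~\ref{t:growth}, from Lemma~\ref{l:Y} alone.
Section~\ref{s:lin} treats linearization under the ordinary Brjuno condition,
including the counting lemma, which \cite{FM} quotes from the literature. Our
contribution lies in the proofs; the sources of their ingredients are given in
remarks along the way.

\section{Formal diffeomorphisms and growth classes}\label{s:setting}

Let $x=(x_1,\dots,x_\nu)$, let $e_1,\dots,e_\nu$ be the standard basis of
$\mathbb{Z}^\nu$, and write $|\eta|$ for the sum of the entries of
$\eta\in\mathbb{Z}^\nu$. Put
\[
H_i=\{n-e_i:\ n\in\N^\nu,\ |n|\geqslant2\},\qquad H=H_1\cup\dots\cup H_\nu ,
\]
and let $\bar H$ be the additive semigroup generated by $H$. The degree $|\eta|$
is at least $1$ on $\bar H$ and takes each value finitely often. The group $\G$
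consists of the formal diffeomorphisms
\[
\varphi_i(x)=x_i+\sum_{\eta\in H_i}\varphi^i_\eta\,x^{\eta+e_i},
\qquad 1\leqslant i\leqslant\nu .
\]
Let $B=(B_\eta)_{\eta\in H}$ be nonnegative numbers such that
\begin{equation}\label{e:B}
B_\eta B_\mu\leqslant B_{\eta+\mu}\qquad\text{whenever }\eta,\ \mu,\ \eta+\mu\in H .
\end{equation}
We say that $\varphi\in\G_B$ if there is $A>0$ with
$|\varphi^i_\eta|\leqslant B_\eta A^{|\eta|}$ for all $i$ and $\eta$. The choice
$B_\eta=1$ gives the analytic diffeomorphisms, and $B_\eta=(|\eta|!)^s$ with
$s>0$ gives the Gevrey classes.

Throughout, we fix formal series
\[
u_i(x)=\sum_{\eta\in H_i}u^i_\eta\,x^{\eta+e_i},\qquad 1\leqslant i\leqslant\nu .
\]
They may stand for the vector field $\sum u_i\partial_i$ or for the
diffeomorphism $x+u$. An expression containing $u^i_\eta$ with $\eta\notin H_i$
is read as zero.

\section{Coarborification as a substitution}\label{s:series}

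\subsection{Forests and their operators.}

Trees are finite, nonempty, rooted and nonplanar, and each vertex $v$ carries a
decoration $\eta_v\in H$. A forest is a commutative product of trees, the empty
product being $1$. For a set $S$ of vertices, put $\|S\|=\sum_{v\in S}\eta_v$
and $\gr(S)=\sum_{v\in S}|\eta_v|$. There are finitely many forests of each
degree $\gr$. Every tree can be written in exactly one way as $B^+_\eta(F)$, the
forest $F$ grafted on a new root decorated by $\eta$. The forests form a basis
of the polynomial algebra $\CK$ generated by the trees.

\begin{definition}[\cite{Ec,FM}]
The operators $D_F$, denoted $\rho^<(F)$ in \cite{FM}, are given by $D_1=\Id$
and
\begin{align}
D_{B^+_\eta(F)}&=\sum_i u^i_\eta\,\bigl(D_Fx^{\eta+e_i}\bigr)\,\partial_i ,
\label{e:tree}\\
D_{T_1\cdots T_s}&=\frac1{m_1!\cdots m_k!}\sum_{i_1,\dots,i_s}
(D_{T_1}x_{i_1})\cdots(D_{T_s}x_{i_s})\,\partial_{i_1}\cdots\partial_{i_s},
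\label{e:forest}
\end{align}
where $m_1,\dots,m_k$ are the multiplicities of the distinct trees among
$T_1,\dots,T_s$.
\end{definition}

By induction, $D_F$ has polynomial coefficients and shifts the exponent of a
monomial by $\|F\|$. The sums over forests below are therefore finite in each
degree in $x$.

\subsection{The generating series.}

Define
\[
Y_i=x_i+\sum_{T\text{ tree}}T\;D_Tx_i\ \in\ \CK[[x]],\qquad Y=(Y_1,\dots,Y_\nu).
\]
Linear maps on $\CK$ act on such series coefficient by coefficient.

\begin{lemma}\label{l:Y}
For every $f\in\C[[x]]$ and every $i$,
\begin{align}
f(Y)&=\sum_F F\;D_Ff, \label{e:taylor}\\
Y_i&=x_i+\sum_{\eta\in H_i}u^i_\eta\,B^+_\eta\bigl(Y^{\eta+e_i}\bigr).
\label{e:fix}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula reads
\[
f(Y)=\sum_{s\geqslant0}\frac1{s!}\sum_{T_1,\dots,T_s}T_1\cdots T_s
\sum_{i_1,\dots,i_s}(D_{T_1}x_{i_1})\cdots(D_{T_s}x_{i_s})\,
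\partial_{i_1}\cdots\partial_{i_s}f .
\]
A forest with multiplicities $m_1,\dots,m_k$ comes from $s!/(m_1!\cdots m_k!)$
lists $(T_1,\dots,T_s)$, which gives \eqref{e:taylor}. Taking $f=x^{\eta+e_i}$,
we see that the sum in \eqref{e:fix} is
$\sum_{\eta,F}B^+_\eta(F)\,u^i_\eta D_Fx^{\eta+e_i}$. By \eqref{e:tree}, this is
$Y_i-x_i$.
\end{proof}

Two observations will be used repeatedly. First, if $\chi:\CK\to\C$ is a
character (a morphism of algebras), then \eqref{e:taylor} says that
$\sum_F\chi(F)D_F$ is the substitution $f\mapsto f\circ\chi(Y)$, with
$\chi(Y)\in\G$. Second, an equation
\[
Z_i=a_i+\sum_\eta u^i_\eta\,L_\eta(Z^{\eta+e_i}),
\]
with $a_i$ given and $L_\eta$ linear maps on the algebra of coefficients, has at
most one solution without constant term. Indeed $|\eta+e_i|\geqslant2$, so each
homogeneous part of $Z$ is determined by those of lower degree.

A reader interested only in the main result can go on to Section~\ref{s:main}.

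\subsection{The Hopf morphism property.}

The Connes--Kreimer coproduct \cite{CK} is the algebra morphism
$\Delta:\CK\to\CK\otimes\CK$ such that
$\Delta B^+_\eta(F)=B^+_\eta(F)\otimes1+(\Id\otimes B^+_\eta)\Delta F$. On a
tree, it is the sum over admissible cuts of the removed branches tensored with
the remaining trunk. The next statement is \cite[Theorems 5 and 6]{FM}.

\begin{proposition}
The map $F\mapsto D_F$ is a Hopf morphism on the graded dual of $\CK$. That is,
if $\langle\Delta F,F'\otimes F''\rangle$ is the coefficient of $F'\otimes F''$
in $\Delta F$, then
\[
D_F(fg)=\sum_{F'F''=F}D_{F'}f\;D_{F''}g,\qquad
D_{F'}D_{F''}=\sum_F\langle\Delta F,F'\otimes F''\rangle\,D_F .
\]
For characters, $(\chi_1*\chi_2)(Y)=\chi_2(Y)\circ\chi_1(Y)$.
\end{proposition}

\begin{proof}
The first identity is the coefficient of $F$ in $(fg)(Y)=f(Y)g(Y)$. Put
$Y'=Y\otimes1$ and $Y''=1\otimes Y$, and consider the equation
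\[
Z_i=Y'_i+\sum_\eta u^i_\eta\,(\Id\otimes B^+_\eta)(Z^{\eta+e_i}).
\]
Applying $\Delta$ to \eqref{e:fix} shows that $\Delta Y$ is a solution. Writing
\eqref{e:fix} for $Y''$ and substituting $Y'$ for $x$ shows that $Y''\circ Y'$
is one too, since $\Id\otimes B^+_\eta$ is linear over $\CK\otimes1$. Hence
$\Delta Y=Y''\circ Y'$. Applying $\chi_1\otimes\chi_2$ gives the last assertion.
The second identity follows from \eqref{e:taylor}:
\[
\sum_F\Delta F\;D_Ff=f(Y''\circ Y')=\sum_{F',F''}(F'\otimes F'')\,D_{F'}D_{F''}f .
\qedhere
\]
\end{proof}

\subsection{From forests to words.}

Set $\theta=0$ for a vector field and $\theta=1$ for a diffeomorphism. Let
$\rho_\eta$, $\eta\in\bar H$, be the homogeneous components of the operator
$\sum u_i\partial_i$ in the first case, and of $f\mapsto f(x+u)-f$ in the
second. In both cases $\rho_\eta x_i=u^i_\eta x^{\eta+e_i}$ and
\begin{equation}\label{e:leibniz}
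\rho_\eta(fg)=(\rho_\eta f)\,g+f\,\rho_\eta g+\theta\sum_{a+b=\eta}\rho_af\;\rho_bg .
\end{equation}
For a word $w=(\eta_1,\dots,\eta_s)$ on $\bar H$, put
$\rho(w)=\rho_{\eta_s}\cdots\rho_{\eta_1}$ and
$L_\eta w=(\eta,\eta_1,\dots,\eta_s)$. The shuffle ($\theta=0$) or quasishuffle
($\theta=1$) product has the empty word as unit and satisfies
\begin{equation}\label{e:shuffle}
L_av\cdot L_bw=L_a(v\cdot L_bw)+L_b(L_av\cdot w)+\theta L_{a+b}(v\cdot w).
\end{equation}
It is commutative and associative \cite{Ho}. \emph{Arborification} is the
algebra morphism $\alpha$ from $\CK$ to words such that
$\alpha B^+_\eta=L_\eta\alpha$. The next statement is the identity
$\rho^<\circ\alpha^\circ=\rho$ of \cite[Theorem 7]{FM}.

\begin{proposition}
We have $\sum_F\alpha(F)\,D_F=\sum_w w\,\rho(w)$.
\end{proposition}

\begin{proof}
By \eqref{e:taylor}, the left side is the multiplicative map $Vf=f(\alpha Y)$.
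We claim that
\begin{equation}\label{e:V}
Vf=f+\sum_\eta L_\eta V(\rho_\eta f).
\end{equation}
This holds for $f=1$, and for $f=x_i$ by \eqref{e:fix}. If it holds for $f$ and
$g$, then \eqref{e:shuffle} gives
\begin{align*}
Vf\cdot Vg=fg&+\sum_aL_a(V\rho_af\cdot Vg)+\sum_bL_b(Vf\cdot V\rho_bg)\\
&+\theta\sum_{a,b}L_{a+b}(V\rho_af\cdot V\rho_bg),
\end{align*}
which by \eqref{e:leibniz} is \eqref{e:V} for $fg$. So \eqref{e:V} holds for
monomials, hence for all series. Iterating it yields $Vf=\sum_ww\,\rho(w)f$.
\end{proof}

\begin{remark}
Equation \eqref{e:fix} is a combinatorial Dyson--Schwinger equation. For $\nu=1$
it is the one studied by Bergbauer and Kreimer \cite{BK}; for systems, see
Foissy \cite{Fo}. The identity $\Delta Y=Y''\circ Y'$ is the Fa\`a di Bruno
formula of that theory \cite{BK,Ko}, and a form of Butcher's composition theorem
\cite{Bu}.
\end{remark}

\section{The subalgebra $\CK^+$ and analyticity}\label{s:main}

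\subsection{Bracketed monomials.}

We now multiply out \eqref{e:fix} without collecting like terms.

\begin{definition}
A \emph{term of type $i$} is either the letter $x_i$ or a bracket
$[t_1,\dots,t_m]_i$, where $m\geqslant2$ and $t_1,\dots,t_m$ are terms of types
$j_1\leqslant\dots\leqslant j_m$. This bracket has the \emph{label}
$\eta=e_{j_1}+\dots+e_{j_m}-e_i\in H_i$ and the \emph{coefficient} $u^i_\eta$.
\end{definition}

For a term $t$, let $x^t$ be the product of all its letters and $u^t$ the
product of the coefficients of all its brackets. Let $T(t)$ be the tree whose
vertices are the brackets, ordered by nesting and decorated by their labels; for
a single letter, $T(t)=1$. The sum of the labels telescopes, so that
\begin{equation}\label{e:tele}
x^t=x^{\|T(t)\|+e_i}\qquad\text{for $t$ of type $i$.}
\end{equation}
For example, if $t=[x_1,[x_1,x_1]_2]_1$, then $T(t)$ has a root decorated by
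$(0,1)$ with one child decorated by $(2,-1)$, and $x^t=x_1^3$.

Each $\eta\in H_i$ corresponds to exactly one list
$j_1\leqslant\dots\leqslant j_m$, and $Y^{\eta+e_i}=Y_{j_1}\cdots Y_{j_m}$. The
recursive definition of terms therefore says that the series
$\sum_tT(t)u^tx^t$, one for each type, solve \eqref{e:fix}. By uniqueness they
are the $Y_i$. Taking the coefficient of a tree $T$, we get
\begin{equation}\label{e:terms}
D_Tx_i=\sum_{t\text{ of type }i,\ T(t)=T}u^t\,x^t .
\end{equation}

\subsection{The vanishing theorem.}

In \cite{FM}, $\CK^+$ is spanned by the set $\cF^+$ of forests whose trees have
the following property: every tree produced by an admissible cut, trunk or
branch, has its weight $\|\cdot\|$ in $H$. It is just as easy to work with a
smaller set.

\begin{definition}
A \emph{piece} of a forest is a nonempty connected set $S$ of vertices. Let
$k(S)$ be the number of vertices outside $S$ whose parent is in $S$. We denote
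by $\cF^{++}$ the set of forests in which every piece satisfies
\begin{equation}\label{e:piece}
\|S\|\in H\qquad\text{and}\qquad k(S)\leqslant\gr(S)+1 .
\end{equation}
\end{definition}

Trunks and branches are pieces, so $\cF^{++}\subset\cF^+$. A forest is in
$\cF^{++}$ exactly when all its trees are. Each of its pieces, regarded as a
tree, is then in $\cF^{++}$ too.

\begin{theorem}\label{t:vanish}
If $F\notin\cF^{++}$, and in particular if $F\notin\cF^+$, then $D_F=0$.
\end{theorem}

\begin{proof}
Suppose $D_F\neq0$, and let $S$ be a piece of a tree $T$ of $F$. By
\eqref{e:forest} and \eqref{e:terms}, $T=T(t)$ for some term $t$. Take the
subterm of $t$ at the root of $S$, say of type $j$. Replace each of the $k(S)$
brackets that hang from $S$ by the letter of the same type. The remaining labels
do not change, so we obtain a term $t'$ with $T(t')=S$. By \eqref{e:tele},
$x^{\|S\|+e_j}$ is the product of the letters of $t'$, and there are at least
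$\max(2,k(S))$ of them. This is \eqref{e:piece}.
\end{proof}

\begin{remark}
Since $\cF^{++}$ is stable under products and under passing to pieces, its span
is a connected graded subbialgebra of $\CK$, hence a Hopf subalgebra. For
$\cF^+$, read literally, this fails. Take $\nu=2$, $a=(1,0)$ and $b=(-1,2)$. The
chain decorated $a,b,b,a$ from the root up is in $\cF^+$, but its branch $b,b,a$
is not, because $2b\notin H$. Theorems~\ref{t:vanish} and~\ref{t:growth} cover
both definitions. The behaviour of nonvanishing forests under cuts is the
subject of \cite[Section 5]{FMS}, and we claim no priority for the constraints
\eqref{e:piece}.
\end{remark}

\subsection{The growth theorem.}

\begin{theorem}\label{t:growth}
Let $M,A,C>0$, and suppose that $|u^i_\eta|\leqslant MB_\eta A^{|\eta|}$ for all
$i$ and $\eta$. Let $\chi$ be a function on trees such that
$|\chi(T)|\leqslant C^{\gr(T)}$ for $T\in\cF^{++}$. Then
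$\varphi=x+\sum_T\chi(T)D_Tx$ belongs to $\G_B$. More precisely,
\[
|\varphi^i_\eta|\leqslant B_\eta\,(KAC)^{|\eta|},\qquad K=4M\nu^2+2\nu .
\]
\end{theorem}

\begin{proof}
For a tree $T\in\cF^{++}$ we have $\prod_vB_{\eta_v}\leqslant B_{\|T\|}$.
Indeed, if we build $T$ from its root one vertex at a time, each stage is a
piece and so has weight in $H$, and \eqref{e:B} applies at each step. Writing
$p(t)$ for the number of brackets of $t$, we deduce from
Theorem~\ref{t:vanish} and \eqref{e:terms} that
\begin{equation}\label{e:bound}
|\varphi^i_\eta|\leqslant B_\eta(AC)^{|\eta|}
\sum_{t\text{ of type }i,\ \deg x^t=|\eta|+1}M^{p(t)} .
\end{equation}

Let $r=1/K$, and give $t$ the mass $M^{p(t)}r^{\deg x^t}$. For each type, the
terms of nesting depth at most $q$ have total mass at most $2r$. This is clear
for $q=0$. If it holds for $q$, then for $q+1$ the total mass is at most
\[
r+M\sum_{m\geqslant2}(2\nu r)^m=r+\frac{4M\nu^2r^2}{1-2\nu r}=2r .
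\]
So the terms of type $i$ other than $x_i$ have total mass at most $r$, and the
sum in \eqref{e:bound} is at most $r^{-|\eta|}=K^{|\eta|}$.
\end{proof}

To obtain \cite[Theorem 10]{FM}, take $M=1$ and a character $\chi$ of $\CK^+$
with $|\chi(F)|\leqslant C^{\gr(F)}$. Extend it to a character of $\CK$ by giving
the other trees the value $0$. By \eqref{e:taylor},
$\sum_{F\in\cF^+}\chi(F)D_F$ is the substitution by $\varphi=\chi(Y)$, and
$\varphi\in\G_B$ by Theorem~\ref{t:growth}. This completes the proof of the main
result.

\begin{remark}
Terms are a special case of the operadic trees by which Kock \cite{Ko} solves
Dyson--Schwinger equations, and $T(t)$ is what he calls the core. The bound on
their mass is Cauchy's classical majorant argument.
\end{remark}

\begin{remark}
The fact that $\G_B$ is a group (\cite{Me}, \cite[Theorem 9]{FM}) is now a
corollary. For the character $\chi(F)=(-1)^{\#\text{vertices}}$, equation
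\eqref{e:fix} becomes $\varphi=x-u(\varphi)$, so $\G_B$ is stable under
inversion. For $\chi(F)=1$ and $u^i_\eta=B_\eta A^{|\eta|}$, it becomes
$\varphi=x+u(\varphi)$. The composite of two series majorized by $x+u$ is
majorized by $x+u+u(x+u)$, hence by $x+2u(\varphi)=2\varphi-x\in\G_B$.
\end{remark}

\section{Application to linearization}\label{s:lin}

\subsection{The linearizing character.}

Consider either the vector field $\sum_i(\lambda_ix_i+u_i)\partial_i$ or the map
with components $l_i(x_i+u_i)$, where $l_i\neq0$. Put
$d(\eta)=\langle\lambda,\eta\rangle$ in the first case and $d(\eta)=l^\eta-1$ in
the second. An element $h\in\G$ conjugates the linear part to the given system
when, respectively,
\[
\sum_j\lambda_jx_j\partial_jh_i=\lambda_ih_i+u_i(h),\qquad
h_i(l_1x_1,\dots,l_\nu x_\nu)=l_i\bigl(h_i+u_i(h)\bigr).
\]
Both conditions read
\begin{equation}\label{e:conj}
\sum_{\eta\in H_i}d(\eta)\,h^i_\eta\,x^{\eta+e_i}=u_i(h).
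\end{equation}
We assume the ordinary nonresonance condition, namely $d\neq0$ on $H$. Then
\eqref{e:conj} determines $h$ degree by degree. Let $F_v$ be the branch of $F$
formed by $v$ and all its descendants. Define a character of $\CK$ by
\begin{equation}\label{e:chi}
\chi(F)=\prod_{v\in F}\frac1{d(\|F_v\|)}\quad\text{for }F\in\cF^{++},
\qquad\chi(F)=0\quad\text{otherwise.}
\end{equation}

\begin{proposition}[Ecalle's formula]\label{p:formal}
The solution of \eqref{e:conj} is $h=\chi(Y)$.
\end{proposition}

\begin{proof}
For $T=B^+_\eta(F)$ we have $d(\|T\|)\chi(T)D_T=\chi(F)D_T$. This follows from
\eqref{e:chi} if $T\in\cF^{++}$, and from Theorem~\ref{t:vanish} if not. Apply
both sides to $x_i$ and sum over $T$. On the left we get the left side of
\eqref{e:conj}. On the right we get $\sum_F\chi(F)D_Fu_i=u_i(h)$, by
\eqref{e:tree} and \eqref{e:taylor}.
\end{proof}

\subsection{Small denominators.}

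For real $m\geqslant1$, let $\Omega(m)$ be the least of $1$ and the numbers
$|d(\eta)|$ with $\eta\in H$ and $|\eta|\leqslant m$. Brjuno's condition is the
finiteness of
\[
\cS=\int_0^1\log\frac1{\Omega(1/\tau)}\,d\tau
=\sum_{m\geqslant1}\frac1{m(m+1)}\log\frac1{\Omega(m)} .
\]
The integrand is nonnegative and nonincreasing. Splitting the integral at the
points $2^{-k}$ gives the usual form
$\sum2^{-k}\log(1/\Omega(2^{k+1}))<\infty$ of the condition.

We need one property of $d$: if
$|d(\eta_0)|,\dots,|d(\eta_k)|\leqslant\varepsilon$, then
\begin{equation}\label{e:triangle}
\min\bigl(1,|d(\eta_0-\eta_1-\dots-\eta_k)|\bigr)\leqslant2(k+1)\varepsilon .
\end{equation}
For vector fields this follows from the triangle inequality. For maps, we may
assume $(k+1)\varepsilon\leqslant\frac12$. Each of
$l^{\eta_0},l^{-\eta_1},\dots,l^{-\eta_k}$ lies within
$\varepsilon/(1-\varepsilon)$ of $1$. Their product therefore lies within
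$(1-\varepsilon)^{-(k+1)}-1$ of $1$, and this is at most $2(k+1)\varepsilon$ by
Bernoulli's inequality.

\begin{lemma}[Counting lemma]\label{l:count}
Let $F\in\cF^{++}$ and $n=\gr(F)$. List the numbers $|d(\|F_v\|)|$, $v\in F$, as
$\varepsilon_1\leqslant\varepsilon_2\leqslant\cdots$. Then
\[
\varepsilon_j\geqslant\frac{j}{6n}\,\Omega\Bigl(\frac nj\Bigr).
\]
\end{lemma}

\begin{proof}
Mark $j$ vertices that give $\varepsilon_1,\dots,\varepsilon_j$, and delete the
edge from each of them to its parent, if it has one. The marked vertices become
the roots of $j$ disjoint pieces. One of these pieces, say $S$ with root $v$,
has $\gr(S)\leqslant n/j$. The $k=k(S)$ vertices $w_1,\dots,w_k$ that hang from
$S$ are marked, and
\[
\|S\|=\|F_v\|-\|F_{w_1}\|-\dots-\|F_{w_k}\| .
\]
By \eqref{e:piece}, $\|S\|\in H$ and $k+1\leqslant n/j+2\leqslant3n/j$. So
\eqref{e:triangle} gives $\Omega(n/j)\leqslant6(n/j)\varepsilon_j$.
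\end{proof}

\begin{theorem}\label{t:brjuno}
If $\cS<\infty$, then $|\chi(F)|\leqslant(6e^{1+\cS})^{\gr(F)}$ for every forest
$F$. Consequently, if $x+u\in\G_B$, the linearizing diffeomorphism $h$ is in
$\G_B$.
\end{theorem}

\begin{proof}
Let $F\in\cF^{++}$ have degree $n\geqslant1$. It has at most $n$ vertices, and
every factor in the product below is at least $1$. Hence Lemma~\ref{l:count}
gives
\[
|\chi(F)|\leqslant\prod_{j=1}^n\frac{6n}{j\,\Omega(n/j)}
=\frac{(6n)^n}{n!}\exp\sum_{j=1}^n\log\frac1{\Omega(n/j)}
\leqslant(6e)^ne^{n\cS},
\]
because the sum is $n$ times a lower Riemann sum for $\cS$. Now apply
Proposition~\ref{p:formal} and Theorem~\ref{t:growth}.
\end{proof}

Suppose for instance that the $u_i$ are holomorphic and bounded by $Mb$ on the
polydisc of radius $b$. Cauchy's inequalities give
$|u^i_\eta|\leqslant Mb^{-|\eta|}$, so $h$ converges on the open polydisc of
radius
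\[
\frac{b\,e^{-\cS}}{6e\,\nu(4M\nu+2)} .
\]
Up to an absolute factor, this is the radius obtained in \cite[Theorem D]{FMS}.

\begin{remark}
In \cite[Propositions 10 and 11]{FM}, the product in \eqref{e:chi} is bounded
for all forests, under a stronger arithmetic hypothesis. The same argument
covers this. Assume $d\neq0$ on $\bar H$, and define $\bar\Omega$ and
$\bar{\cS}$ with $\bar H$ in place of $H$. The numbers $k(S)$ of the $j$ pieces
add up to at most $j\leqslant n$, so one piece has $\gr(S)+k(S)\leqslant2n/j$.
This gives $\varepsilon_j\geqslant\frac j{4n}\bar\Omega(2n/j)$, and the product
has modulus at most $(4e^{1+2\bar{\cS}})^n$.
\end{remark}

\begin{remark}
The idea of subtracting nested small denominators is Siegel's \cite{Si}. It
underlies the counting lemma of Brjuno \cite{Br} and the tree estimates of
Eliasson \cite{El} and Carletti \cite{Ca}; the latter also treats Gevrey data.
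The counting lemma is usually proved scale by scale, by an induction with
several cases. Here the bound on $k(S)$ lets us simply take the smallest piece.
The series $\cS$ and the factor $e^{-\cS}$ in the radius appear in
\cite{GM,FMS}.
\end{remark}

\section{Conclusion}

The homogeneous coarborification is the Taylor expansion of one substitution,
$f\mapsto f(Y)$. Its algebraic properties follow from the fixed-point equation
for $Y$, and its support and growth follow from the expansion of that equation
in bracketed monomials. Counting the letters of a bracketed monomial also gives
the two constraints \eqref{e:piece}, and these are all that the
small-denominator estimate needs to know about the forests.

\begin{thebibliography}{99}

\bibitem{BK} C. Bergbauer and D. Kreimer, Hopf algebras in renormalization
theory: locality and Dyson--Schwinger equations from Hochschild cohomology,
arXiv:hep-th/0506190.

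\bibitem{Br} A. D. Brjuno, Analytical form of differential equations,
\emph{Trans. Moscow Math. Soc.} 25 (1971) and 26 (1972).

\bibitem{Bu} J. C. Butcher, An algebraic theory of integration methods,
\emph{Math. Comp.} 26 (1972), 79--106.

\bibitem{Ca} T. Carletti, The Lagrange inversion formula on non-Archimedean
fields. Non-analytical form of differential and finite difference equations,
arXiv:math/0110135.

\bibitem{CK} A. Connes and D. Kreimer, Hopf algebras, renormalization and
noncommutative geometry, \emph{Comm. Math. Phys.} 199 (1998), 203--242.

\bibitem{Ec} J. Ecalle, Singularit\'es non abordables par la g\'eom\'etrie,
\emph{Ann. Inst. Fourier} 42 (1992), 73--164.

\bibitem{El} L. H. Eliasson, Absolutely convergent series expansions for quasi
periodic motions, \emph{Math. Phys. Electron. J.} 2 (1996), Paper 4.

\bibitem{FM} F. Fauvet and F. Menous, Ecalle's arborification--coarborification
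transforms and Connes--Kreimer Hopf algebra, arXiv:1212.4740.

\bibitem{FMS1} F. Fauvet, F. Menous and D. Sauzin, Explicit linearization of
one-dimensional germs through tree-expansions, \emph{Bull. Soc. Math. France}
146 (2018), 241--285.

\bibitem{FMS} F. Fauvet, F. Menous and D. Sauzin, Explicit linearization of
multi-dimensional germs and vector fields through Ecalle's tree expansions,
arXiv:2507.13216.

\bibitem{Fo} L. Foissy, General Dyson--Schwinger equations and systems,
arXiv:1112.2606.

\bibitem{GM} A. Giorgilli and S. Marmi, Convergence radius in the
Poincar\'e--Siegel problem, \emph{Discrete Contin. Dyn. Syst. Ser. S} 3 (2010),
601--621.

\bibitem{Ho} M. E. Hoffman, Quasi-shuffle products, \emph{J. Algebraic Combin.}
11 (2000), 49--68.

\bibitem{Ko} J. Kock, Polynomial functors and combinatorial Dyson--Schwinger
equations, arXiv:1512.03027.

\bibitem{Me} F. Menous, On the stability of some groups of formal
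diffeomorphisms by the Birkhoff decomposition, \emph{Adv. Math.} 216 (2007),
1--28.

\bibitem{Si} C. L. Siegel, Iteration of analytic functions, \emph{Ann. of Math.}
43 (1942), 607--612.

\end{thebibliography}

\end{document}
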